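\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Pathwise Unique Continuation from Measurable Sets\\ for Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the equation $dy-\Delta y\,dt=ay\,dt+by\,dB(t)$ in a domain of $\R^n$, with $a\in L^\infty_tL^{p/2}_x$, $b\in L^\infty_tL^p_x$ and $p>\max\{n,2\}$. We prove H\"older propagation of smallness, at one time, from any set of positive measure. The estimate holds in mean square, and also along almost every path, simultaneously for all times and all sets. Under the Dirichlet condition it holds up to the boundary of every bounded $C^{1,1}$ domain, convex or not, and it gives observability from every space-time set of positive measure. For $n\ge2$ the range of $p$ in the pathwise result is exact: a noise coefficient of arbitrarily small $L^\infty_tL^n_x$ norm can create a zero of infinite order with probability one.
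\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H15; Secondary 35B60, 93B07.

\medskip
\noindent{\bf Key Words}. Stochastic heat equations, propagation of smallness, singular coefficients, measurable sets, observability.

\section{Introduction}

Let $T>0$ and let $G\subset\R^n$ be a domain. Let $B$ be a real Brownian motion on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfying the usual conditions. This paper deals with unique continuation, at a single time, for the equation
\begin{equation}\label{eq}
dy-\Delta y\,dt=ay\,dt+by\,dB(t)\qquad\text{in }G\times(0,T).
\end{equation}

All functions are real valued. We write $\|\cdot\|_U$ for the norm of $L^2(U)$ and $B_r(x)$ for an open ball. A subscript $\mathcal F$ marks a space of adapted processes. Throughout,
\[
\max\{n,2\}<p<\infty,\qquad q=\frac{2p}{p-2},\qquad \gamma=1-\frac np .
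\]
Our assumption on the coefficients refers to a bounded open set $U\subset G$.

\begin{condition}\label{con}
The coefficients $a,b$ are progressively measurable, and
$\|a(t)\|_{L^{p/2}(U)}+\|b(t)\|_{L^p(U)}^2\le M_0$ for almost every $(t,\omega)$.
\end{condition}

\begin{definition}
A \emph{solution} is a process $y\in L^2_{\mathcal F}(\Omega;C([0,T];L^2_{loc}(G)))\cap L^2_{\mathcal F}(0,T;H^1_{loc}(G))$ which satisfies \eqref{eq}, in It\^o's sense, when tested against $C_c^\infty(G)$. It is a \emph{Dirichlet solution} if $L^2_{loc}$ and $H^1_{loc}$ can be replaced by $L^2$ and $H^1_0$.
\end{definition}

The letters $C,c$ denote positive deterministic constants. They may depend on $n,p,M_0,T$ and the fixed domains, but not on the solution. Each of our estimates has two versions, and the following convention states them together.

\begin{definition}\label{both}
Let $y$ be a solution. A statement about a function $w(x,t)$ and a number $K\ge1$ \emph{holds in both senses} if the following are true.
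\begin{enumerate}
\item[(i)] (Mean square.) It holds with $w=(\E y^2)^{1/2}$ and $K=C$.
\item[(ii)] (Pathwise.) There is a random variable $K$ with
\begin{equation}\label{tail}
P(K>\lambda)\le C\exp(-c\lambda^{\gamma/2}),\qquad\lambda>0,
\end{equation}
such that, for almost every $\omega$, it holds with $w=|y(\cdot,\cdot,\omega)|$ and $K=K(\omega)$.
\end{enumerate}
In (ii), $K$ and the null set may depend on $y$. They do not depend on the times and sets over which the statement is quantified.
\end{definition}

Our first result needs no boundary condition. We call $x$ a zero of infinite order of $f$ if $\int_{B_r(x)}|f|=O(r^j)$ as $r\to0$, for every $j$.

\begin{theorem}\label{th1}
Let $U'\subset\subset U\subset\subset G$ be domains, let Condition \ref{con} hold on $U$, and let $y$ be a solution. The following holds in both senses. For all $0<\tau\le t\le T$ and all measurable $E\subset U'$ with $|E|>0$,
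\begin{equation}\label{loc}
\|w(t)\|_{U'}\le\Big(e^{K+1/\tau}\sup_{t-\tau\le t'\le t}\|w(t')\|_U\Big)^{1-\delta}\|w(t)\|_{L^1(E)}^{\delta},
\qquad \delta=\frac1{1+C\log(2|U'|/|E|)}.
\end{equation}
If Condition \ref{con} holds on every $U\subset\subset G$, with $M_0$ depending on $U$, then almost surely the following alternative holds for all $t\in(0,T]$. Either $y(t)=0$ in $G$, or $y(t)\ne0$ almost everywhere in $G$ and $y(t)$ has no zero of infinite order.
\end{theorem}

\begin{remark}
The dependence of $\delta$ on $|E|$ has the right order. For $n\ge2$, take $a=b=0$, $y=\operatorname{Re}(x_1+ix_2)^j$, and let $E,U',U$ be the balls of radii $r,1,2$ about the origin. Letting $j\to\infty$ gives $\delta\le\log2/\log(2/r)$.

If $a,b$ are bounded and $y$ is a Dirichlet solution, then the first alternative forces the whole path to vanish; see Lemma \ref{back}.
\end{remark}

The next result reaches the boundary.

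\begin{theorem}\label{th2}
Let $G$ be a bounded $C^{1,1}$ domain, let Condition \ref{con} hold on $G$, and let $\mu>0$. There is $\delta\in(0,1)$, depending only on $n,p,M_0,T,G,\mu$, such that for every Dirichlet solution the following holds in both senses. For all $0<\tau\le t\le T$ and all measurable $E\subset G$ with $|E|\ge\mu$,
\begin{equation}\label{glob}
\|w(t)\|_G\le e^{K+1/\tau}\,\|w(t-\tau)\|_G^{1-\delta}\,\|w(t)\|_{L^1(E)}^\delta .
\end{equation}
\end{theorem}

For $n\ge2$, Theorem \ref{th1} fails for every $p\le n$, even when $a=0$ and $b$ is small.

\begin{theorem}\label{th3}
Let $n\ge2$, $G=B_1(0)$, $a=0$ and $\varepsilon>0$. There are a progressively measurable $b$ with $\|b(t)\|_{L^n(G)}\le\varepsilon$, and a solution $y$ with $by\in L^2_{\mathcal F}(0,T;L^2(G))$, such that almost surely $y(T)\not\equiv0$ and the origin is a zero of infinite order of $y(T)$.
\end{theorem}

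Let us compare these results with earlier work. L\"u and Yin \cite{LY} assumed that $a$ is bounded and $b$ is Lipschitz in $x$. They proved that if $y(t)$ vanishes almost surely on a fixed open set, then it vanishes almost surely in $G$. For bounded convex $G$ they obtained a mean square H\"older estimate from open sets, and they asked how to remove convexity. Their estimate was extended to $\R^n$ in \cite{LYZZ}, with the same coefficients and open observation sets. Weak and strong unique continuation from data on a time interval were studied in \cite{Z,LL}. Observability from open cylinders was proved in \cite{TZ} and, for bounded $b$, in \cite{Liu}. Theorem \ref{th2} removes convexity for $C^{1,1}$ domains. In addition, our theorems require no derivative of $b$, no boundedness of $a$ or $b$, and no interior point in $E$. The time and the set may depend on the path.

For the deterministic equation with a bounded potential, doubling estimates were proved in \cite{Poon,EFV}, and the H\"older estimate from open subsets of a $C^2$ domain in \cite{PWZ}. Measurable sets were treated by analyticity in \cite{AEWZ}. The closest result to ours is that of Wang and Zhang \cite{WZ}. For $b=0$, bounded $a$ and $\partial G\in C^2$ they proved
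\[
\|y(t)\|_G\le Ce^{C\Lambda^{3/2}}\|y(t)\|_E,\qquad
\Lambda\simeq1+\frac1\tau+\log_+\frac{\|y(t-\tau)\|_G}{\|y(t)\|_G}.
\]
Theorem \ref{th2} replaces $\Lambda^{3/2}$ by $\Lambda$, and so improves their bound already in that setting. The power one is optimal, as the heat kernel with pole away from $E$ shows.

As an application we obtain an observability estimate.

\begin{theorem}\label{th4}
Under the assumptions of Theorem \ref{th2}, the following holds in both senses, with $C$ depending also on $\mu$. For every measurable $D\subset G\times(0,T)$ with $|D|\ge\mu$,
\[
\|w(T)\|_G\le e^{CK}\iint_D w\,dx\,dt .
\]
In particular, $\E\|y(T)\|_G^2\le C\,\E\iint_Dy^2\,dx\,dt$.
\end{theorem}

For $b=0$ and bounded $a$ this is due to \cite{WZ}. Measurable sets were treated for the \emph{backward} stochastic equation in \cite{YZ} when the noise coefficient is independent of $x$, and in \cite{LuW,LW} when it is analytic in $x$. As noted in \cite{LW}, the analytic method used there does not give the forward estimate. By the duality argument in \cite[Section 6]{LY}, Theorem \ref{th4} yields null controllability of the backward stochastic heat equation with bounded coefficients, by a control supported in $D$.

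\begin{remark}
We do not treat general Lipschitz domains, backward uniqueness for unbounded coefficients, or the mean square estimates at $p=n$. On a nonsmooth convex domain, with the coefficients of \cite{LY}, the estimate of \cite{LY} combined with \eqref{loc} gives a mean square H\"older estimate from measurable sets.
\end{remark}

The frequency function of \cite{LY} contains $\nabla y$, so It\^o's formula differentiates $b$. We use instead the difference between the energies of the low and the high Hermite modes. The use of the spectral gaps and projection bounds of the Hermite operator in unique continuation comes from \cite{E,EV,KT2}. Low and high modes of a linear stochastic equation were compared, for another purpose, in \cite{HR}. To pass from balls to measurable sets we follow the idea of Logunov and Malinnikova \cite{LM} of finding a subcube on which the doubling index is halved; a related reduction appears in \cite{WZ}. At the boundary we use only interior balls, at a time when the solution is close to being an eigenfunction.

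Section \ref{s2} contains the basic stochastic estimates. Theorems \ref{th1}, \ref{th2}, \ref{th3} and \ref{th4} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6}, respectively.

\section{Some Preliminaries}\label{s2}

The operator $H=-2\Delta+|\xi|^2/8-n/2$ on $L^2(\R^n)$ has spectrum $\{0,1,2,\dots\}$. We use two known facts; see \cite{KT} and the references there. The normalized Hermite functions are uniformly bounded. The projections onto the eigenspaces are uniformly bounded from $L^2$ to $L^{q^*}$, where $q^*=2n/(n-2)$ if $n\ge3$ and $q^*=\infty$ if $n\le2$. Note that $2<q<q^*$.

For an integer $k\ge0$ put $A=H-k+\frac12$, so that $|A|\ge\frac12$ and $A\ge-k$. Let $X$ be the form domain, with norm $\|v\|_X=\||A|^{1/2}v\|$. Let $v_\pm$ be the projections of $v$ onto the positive and negative spectral subspaces of $A$.

\begin{lemma}\label{herm}
With $C$ independent of $k$,
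\[
\|v\|_{L^q}\le C\|v\|_X,\qquad
\|v\|+\|\nabla v\|+\|\xi v\|\le C(k+1)^{1/2}\|v\|_X,\qquad
\|v_-\|\le Ck^{n/2}\|v\|_{L^1}.
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $v_j$ be the part of $v$ with $2^{j-1}\le|A|<2^j$. It involves at most $2^{j+1}$ eigenspaces, so $\|v_j\|_{L^{q^*}}\le C2^{j/2}\|v_j\|$. By interpolation, $\|v_j\|_{L^q}\le C2^{\vartheta j/2}\|v_j\|\le C2^{(\vartheta-1)j/2}\|v\|_X$ for some $\vartheta<1$. Summation gives the first bound. The second follows from $H+n\le C(k+1)|A|$. The third holds because the negative subspace is spanned by at most $k^n$ Hermite functions.
\end{proof}

\begin{lemma}\label{abs}
Let $\mathcal I=[\sigma_0,\sigma_0+\ell]$ and $0<\varepsilon\le1/40$. Suppose that an adapted process $V\in L^2(\Omega;C(\mathcal I;L^2))\cap L^2(\Omega\times\mathcal I;X)$ satisfies
\[
dV+AV\,d\sigma=(g+f)\,d\sigma+h\,d\beta,\qquad
\|g\|_{X^*}\le\tfrac1{40}\|V\|_X,\qquad \|h\|^2\le\varepsilon\|V\|_X^2,
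\]
where $\beta$ is a Brownian motion, $f,g,h$ are adapted, and $f$ is continuous in $X^*$. Outside an event of probability at most $C(k+1)(1+\ell)e^{-c/\varepsilon}$, we have for all $\sigma_1\le\sigma_2$ in $\mathcal I$
\begin{equation}\label{three}
\|V(\sigma_1)\|^2\le C\Big(\|V(\sigma_0)\|^2+\|V_-(\sigma_2)\|^2+(1+\ell)\sup_{[\sigma_0,\sigma_2]}\|f\|_{X^*}^2\Big).
\end{equation}
The inequality also holds with each squared norm replaced by its expectation. Here $C,c$ are absolute constants.
\end{lemma}

\begin{proof}
Put $D_\pm=\|V_\pm\|_X^2$ and $D=D_++D_-$. It\^o's formula gives
\[
d\|V_\pm\|^2=(\mp2D_\pm+e_\pm)\,d\sigma+d\fm_\pm,\qquad
|e_\pm|\le\tfrac18D+20\|f\|_{X^*}^2,
\]
where $\fm_\pm$ are martingales starting from $0$, with $d\av{\fm_\pm}\le4\varepsilon\|V\|^2D\,d\sigma$. Put $I=\int_{\sigma_0}^{\sigma_2}D$ and
$\mathcal E=\|V(\sigma_0)\|^2+\|V_-(\sigma_2)\|^2+40\int_{\sigma_0}^{\sigma_2}\|f\|_{X^*}^2$.
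Subtracting and adding the two identities, we get
\begin{equation}\label{two}
\tfrac74I\le\mathcal E+(\fm_+-\fm_-)(\sigma_2),\qquad
\|V(\sigma_1)\|^2\le\mathcal E+\tfrac94I+(\fm_++\fm_-)(\sigma_1).
\end{equation}
Taking expectations proves the mean square assertion.

For the pathwise assertion fix $\eta>0$ and define
\[
Z(\sigma)=\eta+\sup_{[\sigma_0,\sigma]}\big(\|V\|^2+\|f\|_{X^*}^2\big),\qquad
\theta(\sigma)=\int_{\sigma_0}^\sigma\frac DZ,\qquad
\fn_\pm(\sigma)=\int_{\sigma_0}^\sigma\frac{d\fm_\pm}Z .
\]
Since $Z$ is nondecreasing and $D_-\le kZ$,
\[
d\big(\|V_+\|^2/Z\big)\le-d\theta+(2k+20)\,d\sigma+d\fn_+ .
\]
By localization, $\E\theta(\sigma_0+\ell)\le1+(2k+20)\ell$.

Cut $\mathcal I$ at the stopping times at which $\theta$ first reaches $1,2,\dots$. On each piece $\av{\fn_\pm}$ increases by at most $4\varepsilon$. By the exponential martingale inequality, the conditional probability that $\fn_+$ or $\fn_-$ oscillates by more than $1/20$ on a given piece is at most $4e^{-c/\varepsilon}$. The expected number of pieces is at most $1+\E\theta(\sigma_0+\ell)$. Hence, outside an event of the stated probability, no such oscillation occurs. An interval $[\sigma',\sigma]$ overlaps at most $2+\theta(\sigma)-\theta(\sigma')$ pieces, so
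\[
|\fn_\pm(\sigma)-\fn_\pm(\sigma')|\le\tfrac1{10}\big(1+\theta(\sigma)-\theta(\sigma')\big)\qquad(\sigma'\le\sigma).
\]
Let $Y$ be one of the four processes $\pm\fn_\pm-\theta/10$. Its forward increments are at most $1/10$, and therefore
\[
\int_{\sigma_0}^\sigma Z\,dY=Z(\sigma_0)\big(Y(\sigma)-Y(\sigma_0)\big)+\int_{\sigma_0}^\sigma\big(Y(\sigma)-Y(\sigma')\big)\,dZ(\sigma')\le\tfrac1{10}Z(\sigma).
\]
Thus $|\fm_\pm|\le\frac1{10}(Z(\sigma_2)+I)$ on $[\sigma_0,\sigma_2]$. The first inequality in \eqref{two} now gives $I\le\mathcal E+\frac4{31}Z(\sigma_2)$. The second then gives
\[
Z(\sigma_2)\le\eta+\sup_{[\sigma_0,\sigma_2]}\|f\|_{X^*}^2+4\mathcal E+\tfrac35Z(\sigma_2).
\]
This is \eqref{three} with an extra term $C\eta$. Take $\eta=1/j$. By Fatou's lemma, the event that all but finitely many of the exceptional events occur obeys the same probability bound. Outside it we let $\eta\to0$ along a subsequence.
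\end{proof}

We now return to \eqref{eq}. Given $k$, put
\[
m=k+\frac{n-1}2,\qquad \Gamma_s(\rho)=s^{-m/2}e^{-\rho^2/(8s)} .
\]
When a center $x_0$ is understood, $B_r$ means $B_r(x_0)$, and $\Gamma_s$ denotes the function $x\mapsto\Gamma_s(|x-x_0|)$. In the next proposition and in Section \ref{s3}, Condition \ref{con} holds on $U$, and either $U\subset\subset G$, or $U=G$ and $y$ is a Dirichlet solution.

\begin{proposition}\label{gauss}
The following holds in both senses. Let $k\ge0$ be an integer, let $B_R(x_0)\subset U$, and suppose that
\[
0<2s_2\le s_0\le d<R\le1,\qquad \max\{k,K\}\,s_0\le1,\qquad [t_0-s_0,t_0-s_2]\subset[0,T].
\]
Then
\begin{equation}\label{GI}
\begin{split}
\sup_{s_2\le s\le s_0}\|\Gamma_sw(t_0-s)\|_{B_{R-d}}
&\le C\sup_{s_0/2\le s\le s_0}s^{-m/2}\|w(t_0-s)\|_{B_R}\\
&\quad+Ck^{n/2}s_2^{-n/4}\|\Gamma_{s_2}w(t_0-s_2)\|_{L^1(B_R)}\\
&\quad+C(k+1)\Big(1+\frac{s_0}{d^2}\Big)\sup_{s_2\le s\le s_0}\Gamma_s(R-d)\|w(t_0-s)\|_{B_R}.
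\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_{R-d}$ and $d|\nabla\chi|+d^2|\Delta\chi|\le C$. For $2^{-i}\le d<2^{1-i}$ we let $\chi$ depend only on $i$ and on the values of $x_0,R$ rounded to a grid of mesh $2^{-i}/(10n)$. Then at most $C2^{(n+1)i}$ cutoffs occur for each $i$. Denote the last term of \eqref{GI} by $\mathcal R$, and put
\[
F(s)=\|\Gamma_s\chi w(t_0-s)\|,\qquad
F_1(s)=\min\big\{F(s),\,k^{n/2}s^{-n/4}\|\Gamma_s\chi w(t_0-s)\|_{L^1}\big\}.
\]

\emph{Step 1: fixed parameters.} Write $s=e^{-2\sigma}$ and
\[
V(\xi,\sigma)=e^{(k-1/2)\sigma}e^{-|\xi|^2/8}(\chi y)(x_0+\sqrt s\,\xi,\,t_0-s).
\]
The function $\chi y$ solves \eqref{eq} with the extra drift $y\Delta\chi-2\operatorname{div}(y\nabla\chi)$. After the deterministic change of time,
\[
dV+AV\,d\sigma=(\tilde aV+f)\,d\sigma+\tilde bV\,d\beta,
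\]
where $\tilde a=2sa$, $\tilde b=\sqrt{2s}\,b$, and $f$ is $2s$ times the transform of the extra drift. In the variable $\xi$ we have $\|\tilde a\|_{L^{p/2}}+\|\tilde b\|_{L^p}^2\le2M_0s^\gamma$. H\"older's inequality and Lemma \ref{herm} give
\begin{gather*}
\|\tilde aV\|_{X^*}\le Cs^\gamma\|V\|_X,\qquad \|\tilde bV\|^2\le Cs^\gamma\|V\|_X^2,\\
\|f\|_{X^*}\le C(k+1)(1+s/d^2)\,\|\Gamma_sy(t_0-s)\|_{\operatorname{supp}\nabla\chi}.
\end{gather*}
For the last bound, the divergence is moved onto the test function. In the pathwise sense, $\|V\|=F(s)$ and $\|V_-\|\le CF_1(s)$. By Minkowski's inequality the same is true in mean square.

Let $\kappa=1/400$ and $\Lambda\ge4$, and consider $s'/\Lambda\le s''\le s\le s'$. Apply Lemma \ref{abs} to $e^{-2\kappa|\sigma-\bar\sigma|}V$, starting from $s'$, where $\bar\sigma$ is an integer nearest to $-\frac12\log s$. The weight adds to $g$ a term whose $X^*$ norm is at most $4\kappa$ times the $X$ norm of the weighted process. So the lemma applies for small $s'$, with $\varepsilon=C(s')^\gamma$, and gives
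\begin{equation}\label{win}
F(s)\le C(s/s')^\kappa F(s')+C(s''/s)^\kappa F_1(s'')+C_\Lambda\mathcal R,
\end{equation}
where $C$ is independent of $\Lambda$. This holds in mean square. For fixed $k,\chi,x_0,t_0,s'$ it holds pathwise, for all $s$ and $s''$, outside an event of probability at most $C_\Lambda(k+1)\exp(-c(s')^{-\gamma})$.

\emph{Step 2: all parameters at once.} Suppose $2^{-j-1}<s'\le2^{-j}$ and $s'\le s_0$. Then $k\le2^{j+1}$ and $d\ge2^{-j-1}$. Keep $\chi$, and round $x_0$, $t_0$ and the starting time $t_0-s'$ upwards to the grid of mesh $2^{-4j}$. On $\operatorname{supp}\chi$, and at the times involved, this changes the weight $\Gamma$ by a factor $\exp(O_\Lambda(4^{-j}))$. For large $j$ the factor lies in $[1/2,2]$.

There are at most $C2^{Cj}$ rounded configurations at level $j$. Apply Step 1 to each of them, with $2\Lambda$ in place of $\Lambda$ and with the time interval cut at $T$. The union of the exceptional events has probability at most $C_\Lambda\exp(-c2^{\gamma j})$. Let $J$ be the least integer, above a large constant, such that none of these events occurs at any level $j\ge J$. Then $K=2^J$ satisfies \eqref{tail}.

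If $s_0\le1/K$, we obtain \eqref{win} for all parameters, with $F(s')$ replaced by the supremum of $F$ over $[s'/2,s']\cap[s_2,s_0]$. Indeed, this supremum covers the rounded starting time, and it makes the inequality trivial if $t_0-s$ precedes that time.

\emph{Step 3.} Fix $\Lambda$ so that $C\Lambda^{-\kappa/2}\le1/4$. Let $s$ maximize the continuous function $F$ on $[s_2,s_0]$. Take $s'=\min\{s_0,\sqrt\Lambda\,s\}$ and $s''=\max\{s_2,s/\sqrt\Lambda\}$. If $s'<s_0$, the first term on the right of \eqref{win} is at most $F(s)/4$. If $s''>s_2$, so is the second. The terms that are not absorbed are bounded by the right side of \eqref{GI}.
\end{proof}

We end this section with backward uniqueness. It is not needed for the four theorems. Pathwise results for differentiable $b$ can be found in \cite{BR}.

\begin{lemma}\label{back}
Let $G$ be any domain, let $a,b$ be bounded, and let $y$ be a Dirichlet solution. Almost surely, if $y(t)=0$ for some $t\in[0,T]$, then $y(t)=0$ for all $t\in[0,T]$.
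\end{lemma}

\begin{proof}
Let $S_\lambda=\lambda(\lambda-\Delta)^{-1}$. While $y\ne0$, put $\Theta=\av{S_\lambda y,y}/\|y\|^2$. The Laplacian contributes to the drift of $\Theta$ the amount $-2\operatorname{Cov}(\lambda/(\lambda+z),z)$, where $z$ is distributed according to the normalized spectral measure of $-\Delta$ at $y$. This is nonnegative, because $\lambda/(\lambda+z)$ decreases. The rest of the drift and the diffusion coefficient of $\Theta$ are bounded independently of $\lambda$.

While $\Theta\ge1/2$, the process $\log\av{S_\lambda y,y}$ has bounded drift and diffusion coefficient, so $y$ cannot reach $0$. Thus, on the event $\{y(t)\ne0,\ \Theta(t)\ge3/4\}$, the conditional probability of reaching $0$ during $(t,t+h]$ is at most $Ce^{-c/h}$. Letting $\lambda\to\infty$ gives the same bound on $\{y(t)\ne0\}$. Sum over a partition of mesh $h$ and let $h\to0$. It follows that $y$ never vanishes on $\{y(0)\ne0\}$. On $\{y(0)=0\}$ it vanishes identically, by forward uniqueness.
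\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

This section uses only \eqref{GI}, so both senses are treated at once. Fix $0<\tau\le t\le T$. For an integer $k\ge1$, call $(x,R)$ \emph{$k$-admissible} if
\[
B_R(x)\subset U,\qquad R\le1,\qquad R^2\le k\min\{\tau,1/K\}.
\]
For such a pair put
\[
M_k(x,R)=\sup_{t-R^2/k\le t'\le t}\|w(t')\|_{B_R(x)} .
\]
This quantity increases with $R$ and decreases with $k$. Note that $k\le m\le nk$.

\begin{lemma}\label{cyl}
There is $C_1\ge1$ such that, if $(x,R)$ is $k$-admissible and $0<r\le\rho\le R$, then
\begin{equation}\label{TC}
\rho^{-m}M_k(x,\rho)\le C_1^k\Big(R^{-m}M_k(x,R)+r^{-m-n/2}\|w(t)\|_{L^1(B_r(x))}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$, write $M(\rho)=M_k(0,\rho)$, and put $S=\sup_{r\le\rho\le R}\rho^{-m}M(\rho)$. Let $\lambda\ge8$ be a constant to be fixed. If $\rho\ge R/(2\lambda)$, then $\rho^{-m}M(\rho)\le(2\lambda)^mR^{-m}M(R)$. So let $r\le\rho<R/(2\lambda)$, and put $h=\rho^2/k$.

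First use \eqref{GI} with the integer $0$ in place of $k$, radius $\lambda\rho$, $d=\lambda\rho/2$, $s_2=h$, $s_0=4h$ and $t_0=t+h$. The $L^1$ term is absent, and we get
\[
M(\rho)\le Ce^{k/8}\Big(\sup_{h\le h'\le3h}\|w(t-h')\|_{B_{\lambda\rho}}+e^{-\lambda^2k/128}M(\lambda\rho)\Big).
\]
Since $M(\lambda\rho)\le\lambda^{nk}\rho^mS$, we can fix $\lambda$ so that the last term contributes at most $\rho^mS/4$, for all $k\ge1$.

Next use \eqref{GI} with the integer $k$, radius $R$, $d=R/2$, $s_0=R^2/(2k)$, $s_2=\theta r^2/k$ and $t_0=t+s_2$, where $0<\theta\le1$. For $s=s_2+h'\in[h,4h]$ we have $\Gamma_s\ge C^{-k}k^{m/2}\rho^{-m}$ on $B_{\lambda\rho}$. Also $\sup_s\Gamma_s(R/2)\le C^kk^{m/2}R^{-m}$. Hence, with $C$ independent of $\theta$,
\[
\rho^{-m}\|w(t-h')\|_{B_{\lambda\rho}}\le C^k\Big(R^{-m}M(R)+(\sqrt\theta\,r)^{-m-n/2}\int_{B_R}e^{-k|x|^2/(8\theta r^2)}w(x,t)\,dx\Big).
\]
Splitting into dyadic annuli, the part of the integral outside $B_r$ is at most
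\[
CS\sum_{j\ge0}e^{-4^jk/(8\theta)}(2^{j+1}r)^{m+n/2}.
\]
For a small fixed $\theta$, its contribution to $\rho^{-m}M(\rho)$ is at most $S/4$, for all $k\ge1$. Take the supremum over $\rho$ and absorb $S/2$.
\end{proof}

Fix $L\ge\max\{8eC_1,2\sqrt n\}$. Call $(x,\rho)$ \emph{$k$-good} if $(x,L\rho)$ is $k$-admissible and
\[
0<M_k(x,L\rho)\le e^kM_k(x,\rho).
\]
Let $Q$ be a cube with diameter $d_Q$. Its \emph{index} $N(Q)$ is the least integer $N\ge1$ such that, for all $x\in Q$ and $0<r\le d_Q$, the pair $(x,Lr)$ is $N$-admissible and
\begin{equation}\label{index}
0<M_N(x,Lr)\le e^Nr^{-n/2}\|w(t)\|_{L^1(B_{r/L}(x))}.
\end{equation}
If there is no such $N$, the index is infinite. The index does not increase on passing to a subcube.

Write $\av{\cdot}_Q$ for the average over $Q$ at time $t$. Take $x$ to be the center of $Q$ and $r=d_Q$ in \eqref{index}. For any cube $\widehat Q\supset Q$ of twice the side length, this gives
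\begin{equation}\label{dbl}
\max\big\{\av w_{\widehat Q},\ \av{w^2}_Q^{1/2}\big\}\le e^{N(Q)}\av w_Q .
\end{equation}

\begin{lemma}\label{good}
Let $(x,\rho)$ be $k$-good, $|x'-x|\le\rho$ and $R=L\rho/2$. Then
\begin{equation}\label{low}
R^{-m}M_k(x,\rho)\le R^{-m}M_k(x',R)\le r^{-m-n/2}\|w(t)\|_{L^1(B_r(x'))},\qquad 0<r\le2\rho .
\end{equation}
Moreover, there is an integer constant $C_2$ such that $N(Q)\le C_2k$ for every cube $Q\ni x$ with $d_Q\le\rho/2$.
\end{lemma}

\begin{proof}
By inclusion of cylinders, $M_k(x',R)\le M_k(x,L\rho)\le e^kM_k(x,\rho)\le e^kM_k(x',2\rho)$. Since $R/(2\rho)\ge2eC_1$,
\[
2C_1^kR^{-m}M_k(x',R)\le(2\rho)^{-m}M_k(x',2\rho).
\]
Comparing this with \eqref{TC} proves \eqref{low}. For $r\le\rho/2$, apply \eqref{TC} with the radii $r/L$, $Lr$, $R$, and use \eqref{low}. We find
\[
M_k(x',Lr)\le2C_1^kL^{2m+n/2}r^{-n/2}\|w(t)\|_{L^1(B_{r/L}(x'))}.
\]
The $L^1$ norm is positive by \eqref{low}. This gives \eqref{index} with $N=C_2k$.
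\end{proof}

\begin{lemma}\label{half}
There are integer constants $N_0,J$ such that every cube with $N_0\le N(Q)<\infty$ has a dyadic subcube of generation $J$ whose index is at most $N(Q)/2$.
\end{lemma}

\begin{proof}
Put $N=N(Q)$, $k=\lfloor N/(2C_2)\rfloor$, $I=8C_2$ and $\rho_i=L^{-i}d_Q\sqrt{k/N}$. If $N_0\ge4C_2$, then $Ik\ge2N$ and $\rho_I\ge cd_Q$. By a covering argument, there is $x\in Q$ with $\|w(t)\|_Q\le C\|w(t)\|_{B_{\rho_I}(x)}$. The pair $(x,\rho_0)$ is $k$-admissible, and $\rho_0^2/k=d_Q^2/N$. Using \eqref{index} at the center $x_Q$ of $Q$, we get, for large $N_0$,
\[
M_k(x,\rho_0)\le M_N(x_Q,Ld_Q)\le e^N\|w(t)\|_Q\le Ce^NM_k(x,\rho_I)\le e^{Ik}M_k(x,\rho_I).
\]
Hence $(x,\rho_i)$ is $k$-good for some $1\le i\le I$. Choose $J$ with $2^{-J}\le c/2$, and apply Lemma \ref{good} to a subcube of generation $J$ containing $x$.
\end{proof}

\begin{lemma}\label{remez}
If $N=N(Q)<\infty$ and $E\subset Q$ has positive measure, then
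\[
\av w_Q\le(2|Q|/|E|)^{CN}\av w_E .
\]
\end{lemma}

\begin{proof}
We first show that, with $\alpha=e^{-2N_0}/8$,
\begin{equation}\label{frac}
\big|\{x\in Q:\ w(x,t)\ge e^{-CN}\av w_Q\}\big|\ge\alpha|Q|.
\end{equation}
Let $Q_j(x)$ be the dyadic subcube of generation $jJ$ containing $x$. Put $\nu_j(x)=N(Q_j(x))$ if this index is at least $N_0$, and $\nu_j(x)=0$ otherwise. Lemma \ref{half} gives $\av{\nu_{j+1}}_Q\le(1-2^{-nJ-1})\av{\nu_j}_Q$. Therefore $\sum_j\nu_j\le2^{nJ+2}N$ on at least half of $Q$.

Up to a null set, this part of $Q$ is a disjoint union of cubes $Q'=Q_j(x)$, where $j$ is the first integer with $\nu_j(x)=0$. Repeated use of \eqref{dbl} gives $\av w_{Q'}\ge\exp(-J\sum_j\nu_j)\av w_Q$. Also $\av{w^2}_{Q'}^{1/2}\le e^{N_0}\av w_{Q'}$. By the Paley--Zygmund inequality, $w(t)\ge\av w_{Q'}/2$ on at least the proportion $2\alpha$ of $Q'$. This proves \eqref{frac}. The same bound holds in every dyadic subcube of $Q$.

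We conclude by a Calder\'on--Zygmund covering argument. Let $F_\lambda=\{x\in Q:w(x,t)\le\lambda\}$. Call a dyadic cube \emph{full} if $F_\lambda$ has density greater than $1-\alpha$ in it. By \eqref{frac}, the average of $w$ over a full cube is at most $e^{CN}\lambda$.

Suppose $Q$ is not full. The maximal full cubes cover almost all of $F_\lambda$. Consider the maximal cubes among their parents; these are disjoint. In each of them $F_\lambda$ has density at most $1-\alpha$, and by \eqref{dbl} the average of $w$ is at most $e^{CN}\lambda$. By Chebyshev's inequality, $F_{\lambda'}$ has density at least $1-\alpha/2$ there, for $\lambda'=e^{C'N}\lambda$. Thus $|F_{\lambda'}|\ge(1+\alpha/2)|F_\lambda|$.

Start from any $\lambda>2\av w_E$, for which $|F_\lambda|\ge|E|/2$. After at most $C\log(2|Q|/|E|)$ steps the cube $Q$ is full. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
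Put $\cM=\sup_{t-\tau\le t'\le t}\|w(t')\|_U$. We prove the following implication, which will also be used with $U=G$:
\begin{equation}\label{imp}
N\ge K+\tfrac1\tau,\quad \|w(t)\|_{U'}\ge e^{-N}\cM>0
\quad\Longrightarrow\quad
\cM\le\Big(\frac{2|U'|}{|E|}\Big)^{CN}\|w(t)\|_{L^1(E)} .
\end{equation}

Fix $\rho$ with $2L\rho=\min\{1,\operatorname{dist}(U',\partial U)\}$. Suppose that $x\in U'$ and $\|w(t)\|_{B_\rho(x)}\ge e^{-k}\cM$ for an integer $k\ge N$. Then $(x,\rho)$ is $k$-good, and \eqref{low} gives $\|w(t)\|_{B_\rho(x')}\ge e^{-Ck}\cM$ whenever $|x'-x|\le\rho$. By a covering argument, the supposition holds at some point of $U'$ with $k\le CN$. Any two points of $U'$ are joined by a bounded number of steps of length at most $\rho$ between points of $U'$. So the supposition holds at every $x\in U'$, with $k\le CN$.

Cover $U'$ by a fixed finite family of cubes $Q$ of diameter $\rho/2$, centered in $U'$. By Lemma \ref{good}, each has $N(Q)\le CN$ and $\av w_Q\ge e^{-CN}\cM$. One of them has $|E\cap Q|\ge c|E|$. Lemma \ref{remez} now gives \eqref{imp}.

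If $\|w(t)\|_{U'}=0$, then \eqref{loc} is trivial. Otherwise take $N=K+1/\tau+\log(\cM/\|w(t)\|_{U'})$ in \eqref{imp} and rearrange to obtain \eqref{loc}. In this case $w(t)\ne0$ almost everywhere in $U'$, by \eqref{loc}, and $w(t)$ has no zero of infinite order in $U'$, by \eqref{low}. A countable exhaustion of $G$ by domains $U'$ proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

In this section $\|\cdot\|$ is the norm of $L^2(G)$ in the pathwise case, and of $L^2(G;L^2(\Omega))$ in the mean square case. Thus $W(t):=\|w(t)\|_G=\|y(t)\|$ in both cases. The Laplacian carries the Dirichlet condition. We enlarge $K$ so that Proposition \ref{gauss}, with $U=G$, and the next lemma both hold.

\begin{lemma}\label{pert}
The following holds in both senses. If $0\le t'\le t\le T$ and $t-t'\le1/K$, then
\[
\|y(t)-e^{(t-t')\Delta}y(t')\|\le C(t-t')^{\gamma/4}W(t').
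\]
In particular $W(t)\le CW(t')$ for such times, and $W(t)\le e^{CK}W(t')$ for all $t'\le t$.
\end{lemma}

\begin{proof}
Norms in this proof are taken in $x$ only. Fix an interval $[t',t'+h]$, and put $u=e^{(\cdot-t')\Delta}y(t')$ and $z=y-u$. The Gagliardo--Nirenberg inequality $\|v\|_{L^q}\le C\|\nabla v\|^{1-\gamma}\|v\|^\gamma$ gives $\int_{t'}^{t'+h}\|u\|_{L^q}^2\le Ch^\gamma\|y(t')\|^2$. Together with It\^o's formula and Young's inequality, it also gives, for $\lambda\ge1$,
\[
d\|z\|^2\le\big(C\lambda^{1/\gamma}\|z\|^2+C\lambda\|u\|_{L^q}^2-\lambda\|by\|^2\big)dt+d\fm,\qquad d\fm=2\av{z,by}\,dB .
\]
With $\lambda=1$, Gronwall's inequality proves the mean square assertion. It also shows that $z=0$ on $\{y(t')=0\}$.

On the complementary event put $\zeta=h^{\gamma/2}\|y(t')\|^2$, and stop when $\|z\|^2$ reaches $\zeta$. Let $h$ be small and take $\lambda=ch^{-\gamma/2}$ with $c$ small. Then the first two drift terms contribute at most $\zeta/2$, and $d\av\fm\le4\zeta\|by\|^2dt$. So if $\zeta$ is reached, the process $\fm-\frac{\lambda}{4\zeta}\av\fm$ reaches $\zeta/2$. Given $\mathcal F_{t'}$, this has probability at most $e^{-\lambda/4}$.

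A union bound yields $K$ satisfying \eqref{tail} such that $\|z(t'+h)\|\le h^{\gamma/4}\|y(t')\|$ for every dyadic interval $[t',t'+h]\subset[0,T]$ with $h\le1/K$. An interval with dyadic endpoints splits into dyadic intervals, at most two of each length. Along them $\|y\|$ grows by at most the factor $\prod_{j\ge0}(1+2^{-j\gamma/4})^2\le C$. Summing the errors proves the estimate for dyadic endpoints. Continuity gives the general case.
\end{proof}

Let $\varrho=\operatorname{dist}(\cdot,\partial G)$ and $G_\ell=\{x\in G:\varrho(x)>\ell\}$. The next lemma, proved by a Rellich multiplier, says that an approximate eigenfunction cannot concentrate in a thin boundary layer.

\begin{lemma}\label{rell}
Let $u\in H^2(G)\cap H^1_0(G)$ take values in a real Hilbert space. Suppose that
\[
\|u\|\le1,\qquad 0\le\Lambda\le C_3k^2,\qquad \|\Delta u+\Lambda u\|\le C_3k^{2-\gamma/4}.
\]
If $k$ is large and $\ell=k^{-1+\gamma/16}$, then $\|u\|^2\le C\|u\|_{G_\ell}^2+Ck^{-\gamma/16}$, with $C$ depending on $C_3$.
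\end{lemma}

\begin{proof}
The assumptions give $\|\nabla u\|\le Ck$. Let $\nu$ be a Lipschitz vector field equal to $\nabla\varrho$ near $\partial G$. Let $\psi$ be smooth and nondecreasing, with $\psi(r)=r$ for $r\le1$ and $\psi$ constant for $r\ge2$. Put $Y=\psi(\varrho/\ell)\nu$ and $\phi=\ell^{-1}\psi'(\varrho/\ell)$. Then $Y=0$ on $\partial G$, $\nabla Y=\phi\,\nu\otimes\nu+O(1)$ and $\operatorname{div}Y=\phi+O(1)$. Also $|\Delta\phi|\le C\ell^{-3}1_{G_\ell}$. Integration by parts yields
\begin{multline*}
-\int_G(\Delta u+\Lambda u)(2Y\cdot\nabla u+\phi u)\\
=2\int_G\nabla Y(\nabla u,\nabla u)-\int_G(\operatorname{div}Y-\phi)(|\nabla u|^2-\Lambda|u|^2)-\frac12\int_G|u|^2\Delta\phi .
\end{multline*}
It follows that
\[
\frac1\ell\int_{G\setminus G_\ell}|\nu\cdot\nabla u|^2\le C\big(k^{3-\gamma/4}+k^2+\ell^{-3}\|u\|_{G_\ell}^2\big).
\]
Poincar\'e's inequality along the normals gives $\int_{G\setminus G_\ell}|u|^2\le C\ell^2\int_{G\setminus G_\ell}|\nu\cdot\nabla u|^2$. Since $\ell^3k^{3-\gamma/4}=k^{-\gamma/16}$, the lemma follows.
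\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $W(t)>0$. Put
\[
\cM=\sup_{[t-\tau,t]}W,\qquad N=K+\frac1\tau+\log\frac{\cM}{W(t)},\qquad k=\lceil C_*N\rceil,
\]
where $C_*$ is a large constant. Fix $R\le1/3$ so small that each $x\in G$ with $\varrho(x)\le R$ lies at distance $R-\varrho(x)$ from the center of a ball of radius $R$ contained in $G$. Set
\[
d=\frac1k,\quad R'=R-d,\quad \bar s=\frac{R'^2}{4m},\quad s_0=20\bar s,\quad s_2=\frac{\bar s}{32},\quad t_0=t+s_2 .
\]
Then $s_0\le1/k\le\min\{\tau,1/K\}$. Hence \eqref{GI} applies in every ball $B_R(x_0)\subset G$.

\emph{Step 1: choice of a time.} With $\bar\Gamma=(e\bar s)^{-m/2}$ we have
\begin{equation}\label{prof}
\Gamma_{z\bar s}(R')=\bar\Gamma\exp\Big(-\frac m2\Big(\log z+\frac1z-1\Big)\Big).
\end{equation}
Let $s_1$ maximize $\Gamma_s(R')W(t_0-s)$ on $[s_2,s_0]$. Call the maximum $\Phi$, and put $t_1=t_0-s_1$. By Lemma \ref{pert}, for large $C_*$,
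\begin{equation}\label{Phi}
\Phi\ge\bar\Gamma\,W(t_0-\bar s)\ge ce^{-N}\bar\Gamma\cM\ge e^{-m/20}\bar\Gamma\cM .
\end{equation}
Together with \eqref{prof}, this forces $s_1\in[\bar s/2,2\bar s]$. On $[\bar s/4,4\bar s]$ the first two derivatives of $\log\Gamma_s(R')$ in $s$ are $O(k^2)$ and $O(k^3)$. Put $h=k^{-2}$. Comparing $s_1$ with $s_1\pm h$, we obtain
\begin{equation}\label{conc}
W(t_1-h)\le CW(t_1),\qquad W(t_1-h)W(t_1+h)\le(1+C/k)W(t_1)^2 .
\end{equation}

\emph{Step 2: mass away from the boundary at time $t_1$.} Put
\[
f=\frac{y(t_1-h)}{W(t_1-h)},\qquad u=e^{h\Delta}f,\qquad e^{-2\lambda}=\|u\|^2=\av{e^{2h\Delta}f,f}.
\]
By Lemma \ref{pert}, $u$ and $e^{2h\Delta}f$ differ by $O(k^{-\gamma/2})$ from $y(t_1)/W(t_1-h)$ and $y(t_1+h)/W(t_1-h)$, respectively. Thus \eqref{conc} gives $0\le\lambda\le C$ and $\|e^{2h\Delta}f\|\le e^{-2\lambda}+Ck^{-\gamma/2}$. Consequently
\[
\|(e^{2h\Delta}-e^{-2\lambda})f\|^2=\|e^{2h\Delta}f\|^2-e^{-4\lambda}\le Ck^{-\gamma/2}.
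\]
For $z\ge0$ we have $|z-\lambda|e^{-z}\le C|e^{-2z}-e^{-2\lambda}|$. The spectral theorem therefore gives $\|h\Delta u+\lambda u\|\le Ck^{-\gamma/4}$. Since $\partial G\in C^{1,1}$, we have $u\in H^2\cap H^1_0$. By Lemma \ref{rell}, for large $C_*$,
\[
\|w(t_1)\|_{G_\ell}\ge cW(t_1),\qquad \ell=k^{-1+\gamma/16}.
\]

\emph{Step 3: mass in the interior at time $t$.} Cover $G_\ell$ by at most $Ck^n$ balls of radius $\ell/2$ centered in $G_\ell$. Each lies in a ball $B_{R-\ell/2}(x_0)$ with $B_R(x_0)\subset G$. So for one such $x_0$,
\[
\|w(t_1)\|_{B_{R-\ell/2}(x_0)}\ge ck^{-n/2}W(t_1).
\]
On this ball $\Gamma_{s_1}\ge e^{ck\ell}\Gamma_{s_1}(R')$. Hence the left side of \eqref{GI} is at least $ck^{-n/2}\exp(ck^{\gamma/16})\Phi$.

On the right side, the last term is at most $Ck^2\Phi$. Moreover,
\[
(s_0/2)^{-m/2}\le e^{-m/2}\bar\Gamma,\qquad
\Gamma_{s_2}(0)=(32e)^{m/2}\bar\Gamma,\qquad
\Gamma_{s_2}(R/2)\le e^{-4m}\Gamma_{s_2}(0)\le e^{-m}\bar\Gamma .
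\]
By \eqref{Phi}, the first term, and the part of the $L^1$ term outside $B_{R/2}(x_0)$, are at most $k^C\Phi$. Altogether,
\[
\exp(ck^{\gamma/16})\,\Phi\le k^C\Phi+k^C(32e)^{m/2}\bar\Gamma\,\|w(t)\|_{B_{R/2}(x_0)} .
\]
Fix $C_*$ so large that the first term on the right can be absorbed. Using \eqref{Phi} once more, we get $\|w(t)\|_{G_{R/2}}\ge e^{-CN}\cM$.

\emph{Step 4.} Choose a domain $U'\subset\subset G$ containing $G_{R/2}$, with $|G\setminus U'|\le\mu/2$. Apply \eqref{imp} with $U=G$, the set $E\cap U'$, and $CN$ in place of $N$. This gives $W(t)\le e^{C_\mu N}\|w(t)\|_{L^1(E)}$. By Lemma \ref{pert},
\[
N\le CK+\frac1\tau+\log\frac{W(t-\tau)}{W(t)} .
\]
After renaming $CK$ as $K$, we obtain \eqref{glob} with $\delta=1/(1+C_\mu)$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

The $L^\infty_tL^n_x$ norm of $b$ is invariant under parabolic scaling. We construct a small noise which raises the order of a zero with positive probability, and then repeat it at smaller and smaller scales.

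We work on $\R^n$ and shift time so that the final time is $0$. Fix $j\ge1$ and put $P_j=\operatorname{Re}(x_1+ix_2)^j$. Let $\cP$ be the space of polynomials of degree at most $j+1$, and let $\cJ\varphi\in\cP$ be the Taylor polynomial of $\varphi$ at the origin. For $t<0$ put $\cJ_th=\cJ e^{-t\Delta}h$. Composing $\cJ_t$ with the nonzero linear functionals on $\cP$ gives exactly the functionals
\begin{equation}\label{func}
h\longmapsto\int hQ\,e^{-|x|^2/(4|t|)}dx,\qquad Q\in\cP\setminus\{0\}.
\end{equation}
In particular, $\cJ_t$ maps $C_c^\infty(O)$ onto $\cP$ for every nonempty open set $O$.

\begin{lemma}\label{hh}
There is $h_1\in C_c^\infty(\{P_j\ne0\})$ with $|h_1|\le|P_j|/2$ and $\cJ_{-2}h_1=0$ which has the following property. With $Y=P_j+e^\Delta h_1$, there is $h_2\in C_c^\infty(\{Y\ne0\})$ such that $h_2Y\ge0$ and $\cJ_{-1}h_2=P_{j+1}-P_j$.
\end{lemma}

\begin{proof}
On no open set does $e^{-|x|^2/4}$ belong to $\cP e^{-|x|^2/8}$. So we can choose $h_1$ with the first three properties and with $Y(0)\ne0$.

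Consider the convex cone $\{\cJ_{-1}h:\ h\in C_c^\infty(\{Y\ne0\}),\ hY\ge0\}$. We claim that it is all of $\cP$. Otherwise it lies in a half-space, and \eqref{func} gives $Q\in\cP\setminus\{0\}$ with $QY\ge0$ on $\R^n$.

The polynomial $P_j$ is a product of $j$ pairwise independent linear forms. Let $z$ satisfy $P_j(z)=0$ and $\nu=\nabla P_j(z)\ne0$. Since $e^\Delta h_1$ has Gaussian decay, $Y$ has opposite signs at the points $\lambda z\pm e^{-\lambda}\nu$ for large $\lambda$. Hence $Q$ vanishes between them. It follows that $Q(\lambda z)\to0$ as $\lambda\to\infty$, and so $Q(z)=0$.

Thus $Q=P_jl$ with $l$ affine. Along every ray from the origin on which $P_j\ne0$, the inequality $QY\ge0$ gives $l\ge0$ near infinity. So $l$ is a positive constant, and $P_jY\ge0$. This is impossible, because $Y(0)\ne0$ and $P_j$ changes sign in every neighborhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
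\emph{Step 1: one attempt.} Let $\kappa,\eta>0$ be small, and let $O$ be a large ball about the origin. These, and the constants in this step, depend only on $n,j,\varepsilon$. Let $u$ solve the heat equation in $\R^n\times[-2,0]$, with
\begin{equation}\label{hyp}
|u-P_j|\le\kappa\ \text{ on }O\times[-2,0],\qquad \cJ u(0)=P_j+Q,\qquad |Q|\le\kappa,
\end{equation}
where $Q$ is homogeneous of degree $j+1$ and $|\cdot|$ is a fixed norm on $\cP$.

Put $I_1=[-2,-2+\kappa]$ and $I_2=[-1,-1+\kappa]$. Correct $h_1$ and $h_2$ by elements of fixed finite dimensional subspaces of $C_c^\infty(\{P_j\ne0\})$ and $C_c^\infty(\{Y\ne0\})$, on which $\cJ_{-2}$ and $\cJ_{-1}$, respectively, are bijective. This gives functions $h_i(t)$, $t\in I_i$, supported in $O$, with
\[
\cJ_th_1(t)=0,\qquad \cJ_th_2(t)=P_{j+1}-P_j-Q .
\]
They satisfy $h_i(t)=h_i+O(\kappa)$ in $C^2$ and $\partial_th_i(t)=O(1)$.

On $I_i$ let $\fm_i(t)=\eta(B(t)-B(\min I_i))$, stopped when it leaves $(-\eta,1)$. Keep $\fm_i$ constant outside $I_i$, and set $\fm_2\equiv0$ unless $\fm_1$ has reached $1$. Define
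\[
y(t)=u(t)+\sum_{i=1}^2\int_{-2}^te^{(t-t')\Delta}h_i(t')\,d\fm_i(t').
\]
For $t\in I_i$, integration by parts in time shows that the $i$-th integral equals
\[
\fm_i(t)h_i(t)-\int_{\min I_i}^t\fm_i(t')\,e^{(t-t')\Delta}(\partial_{t'}-\Delta)h_i(t')\,dt'=\fm_i(t)h_i+O(\kappa),
\]
uniformly in $x$ and $\omega$. Hence $y=P_j+\fm_1h_1+O(\kappa)$ on $O\times I_1$. If $\fm_1$ has reached $1$, then also $y=Y+\fm_2h_2+O(\kappa)$ on $O\times I_2$.

By Lemma \ref{hh}, $|P_j+\fm_1h_1|\ge|P_j|/2$ and, for small $\eta$, $|Y+\fm_2h_2|\ge|Y|/2$. So for small $\kappa$, while $\fm_i$ is running, $|y|\ge c$ on the support of $h_i(t)$, with $c$ independent of $\eta$. Put $b=\eta h_i(t)/y$ there, and $b=0$ otherwise. Then $y$ solves \eqref{eq} with $a=0$, and $\|b(t)\|_{L^n}\le C\eta\le\varepsilon$ for small $\eta$. Furthermore,
\begin{gather}
\cJ y(0)=(1-\fm_2(0))(P_j+Q)+\fm_2(0)P_{j+1},\label{jet}\\
|y(x,0)-u(x,0)|\le C_j\min\{1,|x|^j\}\le C_j|x|^{j-1},\qquad \iint|by|^2\,dx\,dt\le C_j^2 .\label{size}
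\end{gather}
The first bound in \eqref{size} holds because the difference has bounded derivatives and, by \eqref{jet}, vanishes to order $j$. We say that the attempt \emph{succeeds} if $\fm_2(0)=1$. This has a probability $\pi_j>0$ which does not depend on $u$.

\emph{Step 2: iteration.} Start with $y=x_1$ and $j=1$. Suppose $y$ has been constructed up to a stopping time before $0$, and that its continuation $u$ by the free heat equation satisfies
\[
u(x,0)=\beta P_j(x)+O(|x|^{j+1}),\qquad\beta\ne0 .
\]
Since $\Delta P_j=0$, Taylor's formula shows that $u(rx,r^2t)/(\beta r^j)$ satisfies \eqref{hyp} for all small $r$. For the $i$-th attempt, take the largest dyadic $r$ for which this is so, $-2r^2$ is later than the present time, $rO\subset G$, and $(1+C_j)(1+|\beta|)r\le4^{-i}$. This choice is measurable at the present time. Let $b=0$ until time $-2r^2$, and then perform the rescaled attempt, which ends at time $(\kappa-1)r^2<0$.

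Rescaling preserves the bound on $\|b(t)\|_{L^n}$. By \eqref{size}, the attempt changes the final value of the free continuation by at most $4^{-i}|x|^{j-1}$, and it adds at most $16^{-i}$ to $\iint|by|^2$. By \eqref{jet}, the induction hypothesis holds again, with $j+1$ after a success and with $j$ after a failure.

The resulting process $by$ belongs to $L^2_{\mathcal F}(-T,0;L^2(\R^n))$, and $y-x_1$ is its stochastic convolution. So $y$ is a solution up to the final time, and $y(0)$ is the limit of the final values of the free continuations. By the strong Markov property, each attempt at level $j$ succeeds with conditional probability $\pi_j$. Thus almost surely every level is passed. Summing the changes made after level $j$ is reached gives $y(x,0)=O(|x|^{j-1})$, for every $j$. Finally $|y(x,0)-x_1|\le\sum_{i\ge1}4^{-i}=1/3$ in $G$, so $y(0)\not\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{s6}

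We divide time according to accumulated measure, as in \cite{WZ}. Let $D_t$ be the slice of $D$ at time $t$, and put
\[
F=\{t\in(0,T):|D_t|\ge\mu/(2T)\},\qquad \mathcal O=\iint_Dw\,dx\,dt .
\]
Then $|F|\ge\mu/(2|G|)$. Let $\delta$ be the exponent in Theorem \ref{th2} for the lower bound $\mu/(2T)$, and let $z=1-\delta/2$. For $j\ge0$ choose $t_j\in(0,T]$ with $|F\cap(0,t_j)|=z^j|F|$, and put $\tau_j=\frac12(1-z)z^j|F|$.

The set $F\cap(t_{j+1}+\tau_j,t_j)$ has measure at least $\tau_j$. So it contains a time $t$ with $\|w(t)\|_{L^1(D_t)}\le\mathcal O/\tau_j$. Apply Lemma \ref{pert} on $[t,t_j]$ and \eqref{glob} on $[t_{j+1},t]$. This gives
\[
W(t_j)\le e^{CK+2/\tau_j}\,W(t_{j+1})^{1-\delta}\,\mathcal O^\delta .
\]
The function $W$ is bounded, and $\sum_j(1-\delta)^j/\tau_j\le C$ because $z>1-\delta$. Iteration therefore yields $W(t_0)\le e^{CK}\mathcal O$. Since $W(T)\le e^{CK}W(t_0)$, the first assertion follows. The second follows from the mean square version and the Cauchy--Schwarz inequality.\qed

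\end{document}
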